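\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\CC}{\mathbb C}\nc{\ZZ}{\mathbb Z}\nc{\kk}{\Bbbk}
\nc{\la}{\lambda}\nc{\La}{\Lambda}\nc{\pa}{\partial}\nc{\eps}{\epsilon}
\nc{\G}{\mathfrak g}\nc{\HH}{\mathfrak h}\nc{\SL}{\mathfrak{sl}}
\nc{\cC}{\mathcal C}\nc{\cE}{\mathcal E}\nc{\cY}{\mathcal Y}\nc{\cT}{\mathcal T}
\nc{\sE}{\mathsf E}\nc{\sF}{\mathsf F}\nc{\bE}{\mathbf E}\nc{\wt}{\widetilde}
\nc{\Det}{\on{Det}}\nc{\Diff}{\on{Diff}}\nc{\gr}{\on{gr}}
\nc{\Hom}{\on{Hom}}\nc{\End}{\on{End}}

\begin{document}
\title[Elliptic quantum groups and quantum currents]{Elliptic quantum groups
$E_{\tau,\eta}(\SL_N)$: flatness and the kernel of the current realization}
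\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Felder mapped the elliptic quantum group $E_{\tau,\eta}(\SL_2)$ to
an elliptic quantum current algebra. We extend their morphism to $\SL_N$, at
arbitrary level, and show that its kernel is generated by $N-1$ explicit
elements and their derivatives. On the operator algebra it becomes an
isomorphism onto the current algebra tensored with differential operators. We
also settle their flatness conjecture: $E_{\tau,\eta}(\SL_N)$ is flat, its
classical limit is larger than the conjectured one, and the expected statement
holds for the operator algebra. The main tool is a Poincar\'e--Birkhoff--Witt
theorem for the elliptic $RLL$ relations, which also holds for every complex
value of $\eta$.
\end{abstract}
\maketitle

\subsection*{Introduction}

This paper determines the exact relation between Felder's elliptic quantum group
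\cite{Fe}, defined by $RLL$ relations for a matrix $L(z,\la)$, and the elliptic
quantum current algebra $U_\hbar\G(\tau)$ of Enriquez and Rubtsov \cite{ER}.

For $\SL_2$, Enriquez and Felder found $L$-operators $L^\pm$ in
$U_\hbar\G(\tau)$, and hence a morphism $\Psi$ from $E_{\tau,\eta}(\SL_2)$ to
this algebra (\cite{EF}, Thms.~7.1 and 9.1). Their result is sometimes quoted as
an isomorphism (\cite{EPR}, Sect.~5), but they observed that $\Psi$ has a kernel,
and they left open the size of $E_{\tau,\eta}(\SL_2)$ and of its centrally
extended double. They conjectured (\cite{EF}, Sect.~8.1) that
$E_{\tau,\eta}(\SL_2)$ deforms flatly the functions on the group $\mathcal G$ of
holomorphic $SL_2$-valued maps $L(z,\la)$, quasi-periodic in $z$.

The closest later result is that of Konno \cite{Ko}, who proved a Ding--Frenkel
isomorphism $E_{q,p}(\widehat{\mathfrak{gl}}_N)\simeq
U_{q,p}(\widehat{\mathfrak{gl}}_N)$. There the elliptic nome $p$ is formal, the
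central element shifts $p$, and injectivity is reduced to the trigonometric case
\cite{DF}. The algebras of \cite{EF} live on a fixed elliptic curve and have a
different central extension. Finite-dimensional representations of the
half-current relations are studied in \cite{GTL}. Poincar\'e--Birkhoff--Witt
(PBW) theorems are known for dynamical $R$-matrices of Hecke type without
spectral parameter \cite{EV}, and for the small elliptic quantum group, whose
$L$-operator has one simple pole \cite{TV}.

We begin with the operator algebra, which is generated by the matrix elements of
$L$ multiplied by shifts in $\la$. In section \ref{s:pbw} we prove a PBW theorem
for it, with poles of any order and with $\eta$ formal or any complex number,
torsion points included (Thm.~\ref{pbwA}). We do the same for the formal double
(Thm.~\ref{pbwB}). Monomials are ordered by rows as in \cite{TV}. Their
independence comes from a dimension count by Galois descent.

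In section \ref{s:gauss} we apply the Gauss decomposition, following
\cite{DF,Ko}. This leads to an isomorphism (Thm.~\ref{iso})
$$
\{\text{double operator algebra, with }\Det^\pm=1\}\ \simeq\
U_\hbar\G(\tau)\otimes\Diff
$$
for all $N$ and all levels, where $\Diff$ is the ring of differential operators
in $\la$. The twist of \cite{EF} is not used.

We then turn to the conjecture. The operator algebra with $\Det=1$ is a flat
deformation of the functions on the \emph{family} of groups of maps
$z\mapsto L(z)$, parametrized by $\la$ (Thm.~\ref{flatA}).
$E_{\tau,\eta}(\SL_N)$ is flat too, but in its classical limit the coefficients
of $L$ do not commute with their derivatives in $\la$; the conjectured algebra is
the abelianization (Thm.~\ref{flatE}). Adding relations cannot repair this
compatibly with the coproduct (Prop.~\ref{nogo}). Finally, we construct $\Psi$
for all $N$ and compute its kernel, both for the elliptic quantum group and for
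its double (Thm.~\ref{kernel}).

Some questions are not treated here. We impose $\Det=1$ only for formal $\eta$,
we do not compare the coproducts on the two sides of the isomorphism, and we stay
in type $A$.

\section{Quantum currents and operator algebras}

\subsection{The $R$-matrix}
Fix $N\ge2$ and a lattice $\La=\ZZ+\tau\ZZ$, $\on{Im}\tau>0$. Let $\theta$ be the
odd theta function, with $\theta'(0)=1$, $\theta(z+1)=-\theta(z)$ and
$\theta(z+\tau)=-e^{-i\pi\tau-2i\pi z}\theta(z)$. Put $\hbar=-2\eta$ and
$$
\rho(u)=\frac{\theta(u+\hbar)}{\theta(u)},\quad
\sigma(u,x)=\frac{\theta(u+x)}{\theta(u)\theta(x)},\quad
\beta=\theta(\hbar)\sigma,\quad
\zeta_n(z)=\frac{(-\pa_z)^n}{n!}\frac{\theta'}{\theta}(z).
$$
A function of $z$ has \emph{type} $x$ if it is $1$-periodic and is multiplied by
$e^{-2i\pi x}$ under $z\mapsto z+\tau$. Thus $\rho$ has type $\hbar$,
$\beta(\cdot,x)$ has type $x$, and both have residue $\theta(\hbar)$ at $0$. We
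have $\rho(-u)\rho(u-\hbar)=1$ and $\zeta_0(z-w)=\sum_n\zeta_n(z)w^n$.

Let $\HH=\{\la\in\CC^N:\sum\la_a=0\}$ and $\la_{ab}=\la_a-\la_b$. Let
$\eps_a\in\HH$ be the projection of the $a$th basis vector and $\pa_a$ the
derivative along $\eps_a$. Let $\cC$ be the ring of holomorphic functions on
$\HH^{reg}=\{\la:\la_{ab}\notin\La\text{ for }a\ne b\}$, and
$\Diff=\cC[\pa]$. Set
$$
R(u,\la)=\sum_iE_{ii}\otimes E_{ii}+\frac1{\rho(u)}\sum_{i\ne j}
\big(\chi_{ij}(\la)E_{ii}\otimes E_{jj}+\beta(u,\la_{ij})E_{ij}\otimes E_{ji}\big),
$$
where $\chi_{ij}=\theta(\la_{ij}+\hbar)\theta(\la_{ij}-\hbar)/\theta(\la_{ij})^2$
for $i<j$, and $\chi_{ij}=1$ for $i>j$. For $N=2$ this is the matrix $R^+$ of
\cite{EF}. In general it is the gauge transform of Felder's matrix (\cite{FV2},
Sect.~2) by the closed multiplicative $2$-form equal to $\rho(\la_{ij})$ for
$i<j$ (\cite{EV}, Sect.~1.4 and Chap.~2). So it is a unitary solution of the
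dynamical Yang--Baxter equation. We use this in the following form. If $\Pi$ is
the flip and $h^{(b)}$ is the weight of the $b$th factor of $(\CC^N)^{\otimes n}$,
the operators
$\check R_a(u,\la)=(\Pi R)^{(a,a+1)}(u,\la+\hbar\sum_{b<a}h^{(b)})$ satisfy
\begin{equation}\label{braid}
\check R_a(-u)\check R_a(u)=1,\quad
\check R_a(u)\check R_{a+1}(u+u')\check R_a(u')
=\check R_{a+1}(u')\check R_a(u+u')\check R_{a+1}(u),
\end{equation}
and $\check R_a,\check R_b$ commute for $|a-b|>1$.

\subsection{Completions}\label{s:compl}
Unless stated otherwise $\hbar$ is formal, $K$ is a central variable and
$\kappa=\hbar K$. We give degree $1$ to $\hbar$ and to spectral variables, degree
$-1$ to the $\pa_a$, and degree $0$ to $K$ and $\cC$.

Let an algebra $X$ be given by relations and by generators with integer degrees.
For $r\ge1$ we reduce the free algebra modulo $\hbar^r$, filter it by the spans of
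monomials of degree $\ge n$, complete it, and divide by the closed ideal of
relations. This gives a complete filtered algebra $X_r$, and $X=\varprojlim X_r$.
Tensor products, Ore extensions, subalgebras and ideals of such algebras are
completed likewise. \emph{Symbols} are taken in $X^{cl}=\gr X_1$.

Let $X\{z\}$ be the ring of series $\sum_{n\in\ZZ}x_nz^n$ whose coefficients, in
each $X_r$, have degrees bounded below and tend to $0$ as $n\to-\infty$. It
contains $\CC((z))$. Computations ``for $|w|\ll|z|$'' take place in
$X\{z\}\{w\}$, $X\{z\}[[w]]$ or $X((z))((w))$, completed in $\hbar$. In these
rings $\theta(z-w+c\hbar)$ is invertible.

\subsection{Relations for $U_\hbar\G(\tau)$}
Let $(2c_{ij})$ be the Cartan matrix of $\SL_N$ and
$g_{ij}(u)=\theta(u+c_{ij}\hbar)/\theta(u-c_{ij}\hbar)$. The algebra
$U=U_\hbar\G(\tau)$ is generated by $K$ and by $e_{i,n},f_{i,n},\xi_{i,n}$ of
degree $n$, where $1\le i<N$ and $n\in\ZZ$. Put $e_i(z)=\sum e_{i,n}z^{-n-1}$,
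$f_i(z)=\sum f_{i,n}z^{-n-1}$, $\delta(z,w)=\sum z^{-n-1}w^n$ and
$$
\psi_i^+(z)=\exp\Big(\hbar\sum_{n\ge0}\xi_{i,n}\zeta_n(z)\Big),\qquad
\psi_i^-(z)=\exp\Big(-\hbar\sum_{n<0}\xi_{i,n}z^{-n-1}\Big).
$$
Series $\psi$ of equal signs commute, and with $u=z-w$,
\begin{gather}
\psi_i^+(z)\psi_j^-(w)=\frac{g_{ij}(u+\kappa)}{g_{ij}(u)}\,\psi_j^-(w)\psi_i^+(z),
\label{U1}\\
\psi\,e_j(w)\,\psi^{-1}=g_{ij}(u)e_j(w)\quad
\text{for }\psi=\psi^+_i(z),\ \psi_i^-(z+\kappa),\label{U2}\\
\psi\,f_j(w)\,\psi^{-1}=g_{ij}(u)^{-1}f_j(w)\quad\text{for }\psi=\psi_i^\pm(z),
\label{U3}\\
[e_i(z),f_j(w)]=\delta_{ij}\hbar^{-1}
\big(\delta(z,w)\psi_i^+(w)-\delta(z,w-\kappa)\psi_i^-(w)\big),\label{U4}\\
\theta(u-c_{ij}\hbar)e_i(z)e_j(w)=\theta(u+c_{ij}\hbar)e_j(w)e_i(z).\label{U5}
\end{gather}
Moreover $[e_i(z),e_j(w)]=0$ if $|i-j|>1$, while for $|i-j|=1$
\begin{equation}\label{U6}
\on{Sym}_{z_1,z_2}\big(e_i(z_1)*e_i(z_2)*e_j(w)-2e_i(z_1)*e_j(w)*e_i(z_2)
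+e_j(w)*e_i(z_1)*e_i(z_2)\big)=0.
\end{equation}
The $*$-product of series with indices $i_a$ and arguments $u_a$ is their product
times $\prod_{a<b}\vartheta(u_a-u_b-c_{i_ai_b}\hbar)$, where
$\vartheta(u)=\theta(u)/u$. The relations among the $f_i$ are those among the
$e_i$, with $-\hbar$ in place of $\hbar$.

In (\ref{U1})--(\ref{U3}) we expand for $|w|\ll|z|$ if $z$ is the variable of
$\psi^+$, and for $|z|\ll|w|$ otherwise. These three relations are imposed in
logarithmic form, divided by $\hbar^2$, $\hbar$ and $\hbar$ respectively. Let
$U^+$ be the subalgebra generated by the $e_{i,n},f_{i,n},\xi_{i,n}$ with $n\ge0$.

\begin{remark}
For $N=2$, $U$ and $U^+$ are the algebras $U_\hbar\G(\tau)$ and
$U_\hbar\G_{\mathcal O}$ of \cite{EF}, completed as above, with
$\psi^\pm=(K^\pm)^{\pm1}$. We omit their generator $D$, which acts on all series
by $\pa_z$.
\end{remark}

\subsection{Operator algebras}
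These algebras go back to \cite{FV1,EV}. We use two coefficient rings. In the
\emph{formal case}, $\kk=\cC[K,h][[\hbar]]$, where $h=(h_1,\dots,h_N)\in\HH$ is a
variable of degree $0$, and we set $\mu=\la+\hbar h$; we drop $K$ when only $L^+$
occurs. In the \emph{numerical case}, $\hbar\in\CC$ and $\kk$ is the field of
meromorphic functions of $(\mu,\la)\in\HH^2$.

Let $\varphi_k(z,x)=(-\pa_z)^k\sigma(z,x)/k!$. In the formal case, when
$x\equiv0$ modulo $\hbar$, we replace $\varphi_0$ by $\theta(z+x)/\theta(z)$; the
other $\varphi_k$ are regular at $x=0$. The $\varphi_k$ with $k<d$ form a basis of
the functions of type $x$ with poles of order $\le d$ on $\La$. Adjoin to $\kk$
generators $\ell^\pm_{ijk}$, $k\ge0$, such that
$$
\ell^\pm_{ijk}\,f(\mu,\la)=f(\mu+\hbar\eps_i,\la+\hbar\eps_j)\,\ell^\pm_{ijk}
$$
(so that $h$ is shifted by $\eps_i-\eps_j$), and set
$$
L^+_{ij}(z)=\sum_k\varphi_k(z,\mu_i-\la_j)\ell^+_{ijk},\qquad
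L^-_{ij}(z)=\sum_kz^k\ell^-_{ijk}.
$$
In the formal case let $\nu(u)=\rho(u)/\rho(u+\kappa)$, and define
$s(u)=1+O(\hbar)$ by
\begin{equation}\label{s}
\prod_{a=0}^{N-1}s(u-a\hbar)\prod_{a=1}^{N-1}\nu(u-a\hbar)=1.
\end{equation}
Taking logarithms, we see that $\log s$, like $\log\nu$, is $O(\hbar^2)$ and is a
series in the elliptic functions $\zeta_n(u)$, $n\ge1$.

For $x=(\pm,z)$ write $L(x)=L^\pm(z)$. Given also $y=(\pm,w)$, put $u=z-w$. Let
$(v,s)$ be $(u,1)$ for equal signs, $(u+\kappa,s(u))$ for signs $(+,-)$, and
$(u-\kappa,s(-u)^{-1})$ for signs $(-,+)$. The $RLL$ relations are
\begin{equation}\label{RLL}
R(u,\mu)L_1(x)L_2(y)=s\,L_2(y)L_1(x)R(v,\la).
\end{equation}
For different signs we expand in the variable of $L^-$; the two such relations are
equivalent by unitarity. For equal signs we clear denominators, which in the
formal case amounts to expanding in either order.

For $d\ge1$, let $A_d$ be generated by $\kk$ and the $\ell^+_{ijk}$ with $k<d$,
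subject to (\ref{RLL}) for $L^+$, the other generators being set to $0$. In the
formal case we complete it $\hbar$-adically.

The double is defined in the formal case. Put $\deg\ell^-_{ijk}=-k$ and
$\deg\ell^+_{ijk}=k+1$, except that $\deg\ell^+_{ii0}=0$. Introduce rescaled
generators $l$, of degree $\deg\ell-1$, by
$$
\ell^\pm_{ijk}=\delta_{ij}\delta_{k0}+\hbar\,l^\pm_{ijk}.
$$
The words in the $l$ form a left $\kk$-basis of a filtered ring; let $\cT$ be its
completion. Over $\cT$ the series $L^\pm$ have degree $\ge0$ and are $1$ modulo
$\hbar$, and the two sides of (\ref{RLL}) agree modulo $\hbar^2$. The \emph{double
operator algebra} $B$ is the quotient of $\cT$ by (\ref{RLL}), divided by
$\hbar^2$. The algebra $B^+$ is defined in the same way from $L^+$ alone.

\section{PBW bases}\label{s:pbw}

\subsection{Exchange equations}
A \emph{letter} is a triple $(\pm,i,j)$. We order letters by sign (minus first),
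then by increasing $i$, then by decreasing $j$. Generators are ordered by letter
and then by $k$.

For a word $W$ of length $n$, let $L_W(z_1,\dots,z_n)$ be the corresponding
product of matrix elements. Move all functions to the left. If the $a$th letter is
$(+,i_a,j_a)$, the functions of $z_a$ then have type
$$
x_a=\mu_{i_a}-\la_{j_a}+\hbar\sum_{b<a}(\delta_{i_ai_b}-\delta_{j_aj_b}).
$$
So a left $\kk$-linear form on the monomials of length $n$ in the $\ell$ is the
same as the family $(Y_W)$ of its values on the $L_W$, where $Y_W$ is an arbitrary
element of the following module $\cY_W$.

For $A_d$, $\cY_W$ consists of the functions which have type $x_a$, and poles of
order $\le d$ on $\La$, in each $z_a$. For the double we take continuous forms.
Then $\cY_W$ consists of power series in $\hbar$ and the minus variables, whose
coefficients are meromorphic in the plus variables with poles along $z_a\in\La$.
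They must have type $x_a$ in each plus variable, and degree bounded below modulo
each $\hbar^r$.

The form kills the relations if and only if $(Y_W)$ satisfies the \emph{exchange
equations}, which are (\ref{RLL}) applied at two adjacent places. For equal signs,
the entries of (\ref{RLL}) include
\begin{align}
L_{ij}(z)L_{ij}(w)&=L_{ij}(w)L_{ij}(z),\label{R1}\\
L_{il}(w)L_{ij}(z)&=\rho(u)L_{ij}(z)L_{il}(w)-\beta(u,\la_{lj})L_{ij}(w)L_{il}(z)
\qquad(l<j),\label{R2}\\
L_{ij}(z)L_{kj}(w)&=\rho(u)L_{kj}(w)L_{ij}(z)-\beta(u,\mu_{ik})L_{kj}(z)L_{ij}(w)
\qquad(i>k),\label{R3}\\
L_{ij}(z)L_{kl}(w)&=\chi_{jl}(\la)L_{kl}(w)L_{ij}(z)
+\beta(u,\la_{lj})L_{kj}(w)L_{il}(z)\notag\\
&\quad-\beta(u,\mu_{ik})L_{kj}(z)L_{il}(w)\qquad(i>k,\ j\ne l).\label{R4}
\end{align}
For different signs we have
\begin{equation}\label{R5}
L_1^+(z)L_2^-(w)=s(u)R(u,\mu)^{-1}L_2^-(w)L_1^+(z)R(u+\kappa,\la).
\end{equation}

\begin{lemma}\label{rewrite}
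Repeated use of (\ref{R2})--(\ref{R5}) expresses each $Y_W$ in terms of the
$Y_{W'}$ with $W'$ ordered, by means of $\kk$-linear maps $\cY_{W'}\to\cY_W$.
\end{lemma}

\begin{proof}
One of the rules applies to any word that is not ordered. Count the inversions of
signs, the inversions of rows among letters of equal sign, and the inversions of
columns among letters of equal sign and row. Each rule lowers this triple
lexicographically, so the process stops.

The entry of $R(u,\mu)$ in row $(i,k)$ and column $(p,q)$ has type
$\mu_{ip}-\hbar(1-\delta_{ik})$. The same entry of its inverse has type
$\mu_{ip}+\hbar(1-\delta_{ik})$, and $s$ has type $0$. Comparing with the formula
for $x_a$, we see that all terms of a rule have the same type in each plus
variable.

In each of (\ref{R2})--(\ref{R4}), the two singular terms involve the same word
with $z,w$ exchanged, and have opposite residues at $u=0$. Their sum is therefore
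regular along $u=0$. For plus variables it is then regular along $u\in\La$ by
quasi-periodicity, and the pole orders along $z\in\La$ and $w\in\La$ do not
increase. In (\ref{R5}) the expansion only creates poles along $z\in\La$. In all
cases a lower bound on the degree is preserved.
\end{proof}

\begin{prop}\label{descent}
For each ordered word $W$ of length $n$, choose $Y_W\in\cY_W$, symmetric in the
variables attached to equal letters. These data extend uniquely to a solution of
the exchange equations with all $Y_W$ in $\cY_W$.
\end{prop}

\begin{proof}
We may fix the numbers $n_\pm$ of letters of each sign. In every word, number the
variables of each sign from left to right. All the $\cY_W$ then lie in one field
$M$, on which $\Gamma=S_{n_-}\times S_{n_+}$ acts faithfully by permuting
variables. In the numerical case $M$ is the field of meromorphic functions. In the
formal case it is the fraction field of the series above, with no condition on
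type or degree.

We first solve the equations in $M$. For each sequence of signs, the $Y_W$ form a
matrix in $\End((\CC^N)^{\otimes n})\otimes M$. The equations say that
$\gamma_aY=Y$ for all $a<n$, where
$$
(\gamma_aY)(\dots,x,y,\dots)
=s\,\check R_a(u,\mu)^{-1}\,Y(\dots,y,x,\dots)\,\check R_a(v,\la).
$$
Both $u$ and $v$ are differences of parameters attached to $x$ and $y$ separately,
and exchanging $x,y$ inverts $s$. By (\ref{braid}), the $\gamma_a$ define an action
of $S_n$. It is transitive on sequences of signs, and the ordered sequence has
stabilizer $\Gamma$. So the solutions are the invariants of a semilinear action of
$\Gamma$ on an $M$-vector space of dimension $N^{2n}$. By Galois descent they form
an $M^\Gamma$-vector space of dimension $N^{2n}$.

Let $\Gamma_W$ be the stabilizer of an ordered word $W$. By (\ref{R1}),
restriction to ordered words maps the solutions to $\bigoplus_WM^{\Gamma_W}$. This
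map is injective, since the rules of Lemma \ref{rewrite} hold in $M$. Its target
has dimension $\sum_W[\Gamma:\Gamma_W]$ over $M^\Gamma$. This is the number of words
with the ordered sequence of signs, that is $N^{2n}$. Hence the map is bijective.

The given data thus extend to a unique solution in $M$. By Lemma \ref{rewrite},
all its components lie in the $\cY_W$.
\end{proof}

\subsection{A basis of $A_d$}
\begin{thm}\label{pbwA}
Let $\hbar$ be formal or any complex number. For all $N$ and $d$, the ordered
monomials of length $n$ in the $\ell^+_{ijk}$, $k<d$, form a left $\kk$-basis of
the part of length $n$ of $A_d$.
\end{thm}

\begin{proof}
They span by Lemma \ref{rewrite} and (\ref{R1}). Consider an ordered monomial with
word $W$ and indices $k_1,\dots,k_n$. Equal letters of $W$ have equal types $x_a$.
Let $Y_W$ be the sum of the distinct $\Gamma_W$-translates of
$\prod_a\varphi_{k_a}(z_a,x_a)$, and let $Y_{W'}=0$ for the other ordered words.
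Prop.~\ref{descent} gives a linear form on $A_d$ which is $1$ on our monomial and
$0$ on the other ordered monomials.
\end{proof}

\begin{remark}
In the numerical case the same proof works when the poles of $L^+$ are bounded by
any effective divisor of degree $d>0$ on $\CC/\La$.
\end{remark}

\subsection{A basis of the double}
Let $l(x)$ be the symbol of $\hbar^{-1}(L(x)-1)$, and write
$$
l^+_{ij}(z)=\delta_{ij}p_i+\sum_{n\ge0}X_{ij,n}z^{-n-1},\qquad
l^-_{ij}(z)=\delta_{ij}p_i-\sum_{n<0}X_{ij,n}z^{-n-1}.
$$
The coefficients of these two series are the symbols of the generators, together
with $X_{ii,0}=h_i$. The part of lowest degree of $R$ is $(u+\hbar\Pi)/(u+\hbar)$,
and that of $s(u)$ is $1-\hbar^2K(1-1/N)u^{-2}+O(\hbar^3)$. So the symbols of the
relations of $B$ are
\begin{equation}\label{cl}
[l_1(x),l_2(y)]+\frac{[\Pi,\,l_1(x)+l_2(y)]}{u}=
\begin{cases}0&\text{for equal signs},\\
-K(\Pi-1/N)u^{-2}&\text{for signs }(+,-).\end{cases}
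\end{equation}
They say that the $p_i$ are central and that the $X_{ij,n}$ have the brackets of
the $E_{ji}z^n$, with the central extension of
$\widehat\SL_N=\SL_N[z^{\pm1}]\oplus\CC K$. The resulting Lie algebra is
$\widehat\SL_N\oplus\mathfrak z$, where $\mathfrak z$ is abelian, with basis the
$p_i$ and the $\sum_iX_{ii,n}$, $n\ne0$.

\begin{thm}\label{pbwB}
The completed free left $\kk$-module on the ordered monomials in the
$l^\pm_{ijk}$ maps isomorphically to $B$, and the filtrations agree. In particular
$B$ has no $\hbar$-torsion, $\gr B_r$ is free over $\CC[\hbar]/\hbar^r$, and
$B^{cl}=\cC\otimes U(\widehat\SL_N\oplus\mathfrak z)$. The analogous basis
statement holds for $B^+$, so that $B^+\subset B$.
\end{thm}

\begin{proof}
Let $\cT_{\le n}$ be the closed span of the monomials of length $\le n$, and $O_n$
that of the ordered ones. Let $I_n$ be the closed span of the products
$m\,\varrho\,m'$, where $\varrho$ is a coefficient of a defining relation and the
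monomials $m,m'$ have total length $\le n-2$.

By (\ref{cl}), a monomial can be ordered modulo $I_n$, up to terms of higher degree
and multiples of $\hbar$. Iterating, we get $\cT_{\le n}=O_n+I_n$, and an element
of degree $\ge k$ has a decomposition whose first part has degree $\ge k$.

We claim that $O_n\cap I_n=0$. If $y\in I_n$, then $\hbar^ny$ lies in the closed
span of products of monomials in the $\ell$ with coefficients of (\ref{RLL}). So
it is killed by all the continuous forms given by Prop.~\ref{descent}. If also
$y\in O_n$, then $\hbar^ny$ is a convergent sum of ordered monomials in the $\ell$.
As in the proof of Thm.~\ref{pbwA}, with $z^k$ in place of $\varphi_k$ for minus
letters, each coefficient of this sum is the value of one of those forms. Hence
$y=0$.

The projections $\cT_{\le n}\to O_n$ along $I_n$ are thus compatible,
$\kk$-linear, and do not lower degrees. They extend to $\cT$, and the extension
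kills the closed ideal of relations. This gives the inverse map. The surjection
from $\cC\otimes U(\widehat\SL_N\oplus\mathfrak z)$ to $B^{cl}$ now sends a PBW
basis to a basis. The proof for $B^+$ is the same.
\end{proof}

\section{Gauss decomposition}\label{s:gauss}

\subsection{Relations for half-currents}
Over $B$, write $L(x)=\sF(x)\on{diag}(k_a(x))\sE(x)$, with $\sF$ upper and $\sE$
lower unipotent. Put $\sF_a=\sF_{a,a+1}$, $\sE_a=\sE_{a+1,a}$ and
$H_a=k_ak_{a+1}^{-1}$.

\begin{lemma}\label{half}
Let $t=s\rho(u)/\rho(v)$.

1) We have $k_a(x)k_a(y)=s\,k_a(y)k_a(x)$, and $k_a(x)k_b(y)=t\,k_b(y)k_a(x)$ for
$a>b$.

2) For arbitrary arguments, $k_b$ commutes with $\sE_a$ and $\sF_a$ if
$b\ne a,a+1$; $[\sE_a,\sF_b]=0$ if $a\ne b$; and $[\sE_a,\sE_b]=[\sF_a,\sF_b]=0$
if $|a-b|>1$.

3) We have
\begin{align}
k_{a+1}(x)\sF_a(y)k_{a+1}(x)^{-1}&=\rho(u)\sF_a(y)-\beta(u,\mu_{a+1,a})\sF_a(x),
\label{G1}\\
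k_{a+1}(x)^{-1}\sE_a(y)k_{a+1}(x)&=\rho(v)\sE_a(y)-\sE_a(x)\beta(v,\la_{a,a+1}),
\label{G2}\\
k_a(y)\sF_a(x)k_a(y)^{-1}&=\rho(u)\sF_a(x)-\sF_a(y)\beta(u,\mu_{a,a+1}),
\label{G3}\\
k_a(y)^{-1}\sE_a(x)k_a(y)&=\rho(v)\sE_a(x)-\beta(v,\la_{a+1,a})\sE_a(y),
\label{G4}\\
[\sE_a(x),\sF_a(y)]&=\beta(v,\la_{a+1,a}-\hbar)H_a(y)
-\beta(u,\mu_{a+1,a}-\hbar)H_a(x).\label{G5}
\end{align}
\end{lemma}

\begin{proof}
With $\wt L=L^{-1}$, relation (\ref{RLL}) is equivalent to each of
\begin{align}
\wt L_1(x)\wt L_2(y)R(u,\mu)&=sR(v,\la)\wt L_2(y)\wt L_1(x),\label{inv}\\
\wt L_2(y)R(u,\mu)L_1(x)&=sL_1(x)R(v,\la)\wt L_2(y).\label{mix}
\end{align}
By the form of $R$, (\ref{RLL}) and (\ref{inv}) pass to principal submatrices. Take
a lower right corner of $L$, and then an upper left corner of its inverse. It
follows that for any interval of indices, the product of the corresponding blocks
of $\sF$, $\on{diag}(k_a)$ and $\sE$ satisfies (\ref{RLL}). Intervals of length one
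give the first part of 1).

For $i>l$ and $j>k$, the entry $(ik,jl)$ of (\ref{mix}) reads
$\wt L_{kl}(y)L_{ij}(x)=t\,L_{ij}(x)\wt L_{kl}(y)$. Let $|p-q|\le1$. Schur
complements express the Gauss entry in position $(p,q)$ through the $L_{ij}$ with
$i\ge p$, $j\ge q$, homogeneously of degree $\delta_{pq}$. They also express it
through the $\wt L_{ij}$ with $i\le p$, $j\le q$, homogeneously of degree
$-\delta_{pq}$. So the Gauss entries in positions $(p,q)$ and $(k,l)$, with $p>l$
and $q>k$, commute up to the factor $t^{\delta_{pq}\delta_{kl}}$. This proves 1)
and 2).

For 3), intervals of length two reduce us to $2\times2$ matrices. There
$L_{22}=k_2$, $L_{12}=\sF_1k_2$, $L_{21}=k_2\sE_1$, $L_{11}=k_1+\sF_1L_{21}$, and
$\wt L_{11}=k_1^{-1}$, $\wt L_{12}=-k_1^{-1}\sF_1$, $\wt L_{21}=-\sE_1k_1^{-1}$. By
1), the entries $(21,22)$ and $(22,21)$ of (\ref{RLL}) give (\ref{G1}) and
(\ref{G2}). The entries $(11,21)$ and $(21,11)$ of (\ref{inv}) give (\ref{G3}) and
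(\ref{G4}).

Finally, denote the argument $y$ by a prime and omit the argument $x$. The entries
$(21,12)$ and $(22,12)$ of (\ref{RLL}) are
\begin{align*}
L_{21}L'_{12}+\beta(u,\mu_{21})L_{11}k_2'
&=t\big(L'_{12}L_{21}\chi_{12}(\la)+L'_{11}k_2\beta(v,\la_{21})\big),\\
\rho(u)L_{21}k_2'&=t\big(k_2'L_{21}\chi_{12}(\la)+L'_{21}k_2\beta(v,\la_{21})\big).
\end{align*}
Subtract $\sF_1'$ times the second from the first. Using (\ref{G1}) and
$tk_1'k_2=k_2k_1'$, we get
$$
k_2[\sE_1,\sF_1']k_2'+\beta(u,\mu_{21})k_1k_2'=k_2k_1'\beta(v,\la_{21}).
$$
This is (\ref{G5}), because conjugation by $k_a$ shifts both $\mu$ and $\la$ by
$\hbar\eps_a$.
\end{proof}

\subsection{Properties of $k^+_a(z)$}
Consider the convergent sums of ordered monomials whose coefficients are
$\kk$-valued meromorphic functions of $z$ with poles on $\La$. By
Thm.~\ref{pbwB} they form a subring of $B\{z\}$ on which $\La$ acts. It contains
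the entries of $L^+$ and of its Gauss factors. The matrix $L^+$ is $1$-periodic,
and
$$
L^+(z+\tau)=e^{-2i\pi\hbar(1-1/N)}\on{diag}(e^{-2i\pi\mu_a})\,L^+(z)\,
\on{diag}(e^{2i\pi\la_a}).
$$
By uniqueness of the Gauss decomposition, $k_a^+$ has type $\hbar h_a$. So
$\log k_a^+-\hbar h_a\zeta_0$ is elliptic, and
\begin{equation}\label{P}
\hbar^{-1}\log k_a^+(z)=P_a+\sum_{n\ge0}h_{a,n}\zeta_n(z),\qquad h_{a,0}=h_a,
\end{equation}
for unique $P_a,h_{a,n}\in B^+$. These elements commute by Lemma \ref{half}.

Set $\wt e_a(w)=\hbar^{-1}(\sE_a^+(w)-\sE_a^-(w+\kappa))$ and
$\wt f_a(w)=\theta(\hbar)^{-1}(\sF_a^+(w)-\sF_a^-(w))$. In each of
(\ref{G1})--(\ref{G4}), give the conjugated half-current both signs, expand the two
identities in the same order, and subtract. The terms in $\beta$ cancel. We find,
with $u=z-w$, that
\begin{equation}\label{kf}
k_b^\pm(z)\wt f_a(w)k_b^\pm(z)^{-1}
=\rho(-u)^{\delta_{ba}}\rho(u)^{\delta_{b,a+1}}\wt f_a(w),
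\end{equation}
and that $k_b^+(z)$ and $k_b^-(z+\kappa)$ act on $\wt e_a(w)$ by the inverse
factor. Lemma \ref{half}, 1), used for both orders of the signs, gives
\begin{equation}\label{kk}
k_a^+(z)k_b^-(w)=s(u)\,\nu_{ab}\,k_b^-(w)k_a^+(z),
\end{equation}
where $\nu_{ab}$ is $\nu(u)$, $1$ or $\nu(u-\hbar)$ for $a>b$, $a=b$ or $a<b$.

\begin{lemma}\label{Pa}
$P_a$ commutes with the $k_b^\pm$, $\wt e_b$ and $\wt f_b$, and $[P_a,f]=\pa_af$
for $f\in\cC$. The series
$$
\Det^\pm(z)=k_1^\pm(z)k_2^\pm(z-\hbar)\cdots k_N^\pm(z-(N-1)\hbar)
$$
commute with $\cC$ and with all the $k_b^+,k_b^-,\wt e_b,\wt f_b$.
\end{lemma}

\begin{proof}
We have $\on{ad}\log k_a^+=\log\on{Ad}k_a^+$. On $\cC$ this operator is
$\hbar\pa_a$. The logarithms of the factors in (\ref{kf}) and (\ref{kk}) are series
in the $\zeta_n(z-w)$. Expanded in $w$, they involve the $\zeta_n(z)$ but not the
function $1$. Comparison with (\ref{P}) gives the statements on $P_a$. Those on
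$\Det^\pm$ follow from (\ref{kf}) with $\rho(-u)\rho(u-\hbar)=1$, and from
(\ref{kk}) with (\ref{s}).
\end{proof}

\subsection{The currents}
Put $T_a=e^{\hbar(P_a-P_{a+1})}$, $z_{(a)}=z-(a-1)\hbar/2$ and
\begin{equation}\label{cur}
e_a(z)=\wt e_a(z_{(a)})T_a^{-1},\qquad f_a(z)=\wt f_a(z_{(a)}),\qquad
\psi_a^\pm(z)=H_a^\pm(z_{(a)})T_a^{-1}.
\end{equation}

\begin{prop}\label{hom}
These formulas define a filtered morphism $U\to B$, whose image commutes with
$\cC$ and with the $P_a$.
\end{prop}

\begin{proof}
Conjugation by $\sE_a$, $H_a$ or $T_a$ shifts $\la$ by
$\hbar(\eps_a-\eps_{a+1})$, while $\sF_a$ commutes with $\la$. With Lemma
\ref{Pa}, this proves the last statement. The Gauss factors have degree $\ge0$,
which gives the required degrees.

By (\ref{P}), $\psi^+_a$ has the required form. Relations (\ref{U1})--(\ref{U3})
follow from (\ref{kf}) and (\ref{kk}). Their logarithmic forms hold because $B$ has
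no $\hbar$-torsion. Lemma \ref{half}, 2) gives (\ref{U4}) for $i\ne j$, and the
relations for $|i-j|>1$.

For (\ref{U4}) with $i=j$, take $x=(+,z)$ or $(-,z+\kappa)$, and $y=(\pm,w)$, in
(\ref{G5}). Expand for $|w|\ll|z|$ if $x$ has sign $+$, and for $|z|\ll|w|$
otherwise. In the alternating sum of the four identities the terms in $H_a(x)$
cancel. The two expansions of $\beta$ differ by $\theta(\hbar)$ times a delta
function, so that
$$
\hbar[\wt e_a(z),\wt f_a(w)]=\delta(z,w)H_a^+(w)-\delta(z,w-\kappa)H_a^-(w).
$$

For (\ref{U5}) and (\ref{U6}) we use a device familiar from Kac--Moody algebras.
\emph{Let $y\in B$ have as $\on{ad}h$-weight a nonzero sum of simple roots. If $y$
commutes with all the $f_{a,0}$, then $y=0$.} Indeed, otherwise we divide $y$ by a
power of $\hbar$ and take its leading symbol. This is a nonzero lowest weight
vector of the locally finite $\SL_N$-module $B^{cl}$, and its weight is not
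antidominant, which is impossible.

Now $\hbar[e_a(z),f_{b,0}]=\delta_{ab}(\psi^+_a(z)-\psi^-_a(z+\kappa))$. It
therefore suffices to prove (\ref{U5}) and (\ref{U6}) after one current has been
replaced by a series $\psi$ satisfying (\ref{U2}). The products below converge,
since $e_{a,n}$ has degree $\ge n$. For (\ref{U5}) the required identity is
(\ref{U2}) itself.

For (\ref{U6}), put $c=\hbar/2$ and note that $*$-products satisfy (\ref{U2}) and
(\ref{U5}) with $\theta(u)$ replaced by $u$. We move $\psi$ to the right. If it
replaces $e_j(w)$, we obtain
$$
\frac{-\hbar}{(w-z_1+c)(w-z_2+c)}\,
\on{Sym}_{z_1,z_2}\big((z_1-z_2-\hbar)\,e_i(z_1)*e_i(z_2)*\psi\big).
$$
If it replaces $e_i(z_1)$, we obtain
$$
\frac{2\hbar\big((z_2-w+c)\,e_i(z_2)*e_j(w)*\psi-(z_2-w-c)\,e_j(w)*e_i(z_2)*\psi\big)}
{(z_1-z_2-\hbar)(z_1-w+c)}.
$$
Both expressions vanish by (\ref{U5}). For the $f_i$ we argue in the same way, with
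the $e_{a,0}$ and with $-\hbar$ in place of $\hbar$.
\end{proof}

\section{Quantum currents for the operator algebra}

Expand $\hbar^{-1}\log\Det^+(z)$ in $1,\zeta_1,\zeta_2,\dots$; there is no term in
$\zeta_0$, because $\sum h_a=0$. Expand $\hbar^{-1}\log\Det^-(z)$ in
$1,z,z^2,\dots$. Let $Z$ be the polynomial algebra with one generator for each
coefficient, of degrees $-1,1,2,\dots$ and $-1,-2,-3,\dots$ respectively. Let $Z^+$
be generated by the first family. Let $\bar B$ and $\bar B^+$ be the quotients of
$B$ and $B^+$ by the corresponding coefficients.

\begin{thm}\label{iso}
The formulas (\ref{cur}), the assignment $\pa_a\mapsto P_a-\frac1N\sum_bP_b$ and the
coefficients of the determinants define an isomorphism
$$
\Phi:U\otimes\Diff\otimes Z\to B.
$$
It maps $U^+\otimes\Diff\otimes Z^+$ onto $B^+$. Consequently
$\bar B\simeq U\otimes\Diff$ and $\bar B^+\simeq U^+\otimes\Diff$, with $P_a$
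corresponding to $\pa_a$.
\end{thm}

\begin{proof}
Let $X$ be the source. By Prop.~\ref{hom} and Lemma \ref{Pa}, $\Phi$ is a filtered
morphism. The symbols of the relations of $U$ give
\begin{gather*}
[\xi_{i,m},\xi_{j,n}]=2c_{ij}m\delta_{m,-n}K,\qquad
[\xi_{i,m},e_{j,n}]=2c_{ij}e_{j,m+n},\\
[e_{i,m},f_{j,n}]=\delta_{ij}(\xi_{i,m+n}+m\delta_{m,-n}K),\qquad
[e_{i,m+1},e_{j,n}]=[e_{i,m},e_{j,n+1}],
\end{gather*}
the classical Serre relations, and the analogous relations for the $f_{j,n}$. This
is the standard presentation of $\widehat\SL_N$ by currents (see \cite{MRY}). We
get morphisms
$$
\cC\otimes U(\widehat\SL_N)\otimes\CC[\pa]\otimes Z\ \longrightarrow\
\gr X_r/\hbar\gr X_r\ \longrightarrow\ \gr B_r/\hbar\gr B_r=B^{cl},
$$
the first of which is surjective.

The symbols of the images of $e_{i,n}$, $f_{i,n}$, $\xi_{i,n}$ are $X_{i+1,i,n}$,
$X_{i,i+1,n}$, $X_{ii,n}-X_{i+1,i+1,n}$. The symbols of the images of
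$\pa_1,\dots,\pa_{N-1}$ and of the generators of $Z$ form a basis of $\mathfrak z$.
By Thm.~\ref{pbwB} the composite map is bijective. Hence $\gr\Phi$ is bijective
modulo $\hbar$. Its target $\gr B_r$ is free over $\CC[\hbar]/\hbar^r$, so
$\gr\Phi$ is bijective. By completeness, so is $\Phi$.

The modes with $n\ge0$ come from the polar parts in (\ref{cur}), so they lie in
$B^+$. Together with $\Diff$ and $Z^+$, their symbols generate $(B^+)^{cl}$. This
proves the second statement. Finally, $\sum_aP_a$ is the coefficient of $1$ in
$\hbar^{-1}\log\Det^+$, so it vanishes in the quotients.
\end{proof}

\section{The determinant}

We return to the generators $\ell$, in the formal case, and write $L=L^+$ and
$\Det=\Det^+$. The next lemma is proved by the usual antisymmetrizer argument; for
elliptic determinants see \cite{FV2,Ko,RST}.

\begin{lemma}\label{detlemma}
With $z_a=z-(N-a)\hbar$, we have in $B^+$
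\begin{equation}\label{det}
\Det(z)=\sum_{(i_1,\dots,i_N)\in S_N}\
\prod_{a<b,\ i_a<i_b}\big(-\rho(\mu_{i_ai_b})\big)\,
L_{i_1N}(z_1)L_{i_2,N-1}(z_2)\cdots L_{i_N1}(z_N).
\end{equation}
The right side is central in each $A_d$.
\end{lemma}

\begin{proof}
Let $\Omega_J$ be the right side with the columns $(N,\dots,1)$ replaced by a
sequence $J$. Let $Q(\mu)$ be the value of $\rho(u)R(u,\mu)$ at $u=-\hbar$. It
vanishes on the blocks $(ii,ii)$. For $i>k$, its $2\times2$ block has rank one, and
the row $(i,k)$ has entries $1$ and $-\rho(\mu_{ki})$ in the columns $(i,k)$ and
$(k,i)$.

Group the terms of $\Omega_J$ in pairs differing by the exchange of $i_a$ and
$i_{a+1}$. Each pair has as a factor an entry of
$$
Q(\mu)L_1(z_a)L_2(z_{a+1})=L_2(z_{a+1})L_1(z_a)Q(\la).
$$
The right side shows that $\Omega_J=0$ if $j_a=j_{a+1}$, and that otherwise the
exchange of $j_a$ and $j_{a+1}$ multiplies $\Omega_J$ by a unit of $\kk$. So
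$\Omega_J=0$ whenever $J$ has a repetition.

Now $\Omega_{(N,\dots,2,j)}=\sum_iC_iL_{ij}(z)$ with $C_i$ independent of $j$, and
this vanishes for $j>1$. Since $\wt L_{11}=k_1^{-1}$, we get
$\Omega_{(N,\dots,1)}=C_1k_1(z)$. But $C_1$ is the analogous sum for the indices
$2,\dots,N$, at $z-\hbar$. So (\ref{det}) follows by induction.

By Thm.~\ref{iso}, $\Det$ is central in $B^+$. So the commutator of a coefficient of
(\ref{det}) with a generator $\ell$ lies in the module $I_{N+1}$ of the proof of
Thm.~\ref{pbwB}. It is therefore killed by the forms used for Thm.~\ref{pbwA},
which are continuous, and so it vanishes in $A_d$. Also (\ref{det}) commutes with
$\kk$, since $\sum\eps_a=0$.
\end{proof}

In $A_d$ the series (\ref{det}) is elliptic, and it becomes holomorphic after
multiplication by $\prod_a\theta(z_a)^d$. The scalar series with these properties
form a free $\CC[[\hbar]]$-module with a basis
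$\varpi_1=1,\varpi_2,\dots,\varpi_{Nd}$. Modulo $\hbar$ this is a basis of the
elliptic functions with poles of order $\le Nd$. Write $\Det=\sum\varpi_mD_m$, with
$D_m$ central, and put
$$
\bar A_d=A_d/(D_1-1,D_2,\dots,D_{Nd}).
$$
For $\la\in\HH^{reg}$, let $\mathcal M_\la$ be the space, of dimension $N^2d$, of
matrices whose $(i,j)$ entry has type $\la_{ij}$ and poles of order $\le d$ on
$\La$. Let $G_d\to\HH^{reg}$ be the family of subschemes
$\{\det=1\}\subset\mathcal M_\la$, and $\cC[G_d]$ its coordinate ring. The union
over $d$ of the fibres at $\la$ is the group of quasi-periodic meromorphic maps to
$SL_N$ with poles on $\La$.

\begin{lemma}\label{regular}
The $Nd$ coefficients of $\det$ form a regular sequence on $\mathcal M_\la$.
\end{lemma}

\begin{proof}
We must show that $\{\det=0\}$ has dimension at most $N(N-1)d$. We have
$\mathcal M_\la=\Hom(V,V')$, where $V$ is a sum of $N$ pairwise nonisomorphic line
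bundles of degree $0$ on $\CC/\La$, and $V'=V(d\cdot0)$. Consider a map whose image
$I$ has rank $r<N$ and degree $e$. Put $m=\dim\Hom(I,V)$ and $m'=\dim\Hom(V',I)$.
By Riemann--Roch and Serre duality,
$$
\dim\Hom(V,I)+\dim\Hom(I,V')=(Ne+m)+(Nrd-Ne+m').
$$
The surjection $V\to I$ embeds $\Hom(I,V)$ as an ideal of $\End V=\CC^N$. This
ideal is spanned by $m$ minimal idempotents, so $m$ summands of $V$ are summands of
$I$. Likewise $m'$ summands of $V'$ are summands of $I$, and these have degree
$d\ne0$.

Let $I$ have $n$ indecomposable summands. Indecomposable bundles of given rank and
degree are parametrized by the curve \cite{At}. So, once its discrete invariants are
fixed, $I$ depends on at most $n-m-m'$ parameters. The group $\on{Aut}I$ has
dimension at least $n$, and it acts freely on the factorizations
$V\twoheadrightarrow I\hookrightarrow V'$ of a given map. Hence each of the
countably many strata has dimension at most
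$$
(n-m-m')+(Nrd+m+m')-n=Nrd\le N(N-1)d.\qedhere
$$
\end{proof}

\begin{thm}\label{flatA}
Modulo each $\hbar^r$, $\bar A_d$ is a projective left $\kk$-module with $\kk$ as a
direct summand. In particular $\bar A_d$ is a flat deformation of
$\cC[G_d]\rtimes\CC[h]$.
\end{thm}

\begin{proof}
By Thm.~\ref{pbwA}, $A_d/\hbar A_d=S\rtimes\CC[h]$, where $S$ is the polynomial ring
over $\cC$ in the $\ell$. By Lemma \ref{regular}, each fibre of $S$ is free over
$\CC[D_1,\dots,D_{Nd}]$. So each homogeneous part of $S/(D_1,\dots,D_{Nd})$ has
fibres of constant dimension. As $\HH^{reg}$ is Stein, the ideal
$(D_1,\dots,D_{Nd})$ has a graded projective complement $S'$, with $S'_0=\cC$. The
product map $S'\otimes\CC[D_1,\dots,D_{Nd}]\to S$ is bijective, because it is so on
each fibre.

Lift $S'$ to $A_d$ by means of ordered monomials. In each length, the map
$\kk[D_1,\dots,D_{Nd}]\otimes_\cC S'\to A_d$ is a map of finitely generated
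projective $\kk$-modules which is bijective modulo $\hbar$. It is therefore
bijective. Since the $D_m$ are central, $\bar A_d$ is the $\hbar$-adic completion of
$\kk\otimes_\cC S'$.
\end{proof}

\section{The elliptic quantum group $E_{\tau,\eta}(\SL_N)$}

\subsection{Definition}
In \cite{EF} the generators are functions of $\la$, and shifts of $\la$ are defined
by Taylor series. Their derivatives must therefore be counted as generators too.

Let $\cE_d$ be the $\hbar$-adically complete algebra generated by $\kk$ and by the
formal derivatives $\pa^\alpha x_{ijk}$, $k<d$. Here $\cC$ is central, $\pa_ah=0$,
and $\pa^\alpha x_{ijk}$ has weight $\eps_j-\eps_i$ under $\on{ad}h$. Put
$L_{ij}(z,\la)=\sum_k\varphi_k(z,\mu_i-\la_j)x_{ijk}$. The relations are
\begin{multline}\label{dyn}
R(z-w,\la+\hbar h)L^{(1)}(z,\la)L^{(2)}(w,\la+\hbar h^{(1)})\\
=L^{(2)}(w,\la)L^{(1)}(z,\la+\hbar h^{(2)})R(z-w,\la)
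\end{multline}
and $\Det(z,\la)=1$, together with all their derivatives. Here $\Det(z,\la)$ is the
expression (\ref{det}) in the operators $L_{ij}(z,\la)e^{\hbar\pa_j}$; the shift
operators cancel in it.

We set $E_{\tau,\eta}(\SL_N)=\varprojlim_d\cE_d$. For $N=2$ these are the generators
and relations of \cite{EF}, Sect.~8.1, with the one basis function that is singular
at $\hbar=0$ renormalized.

Let $\cE_d[\pa]$ be the Ore extension of $\cE_d$ by the derivations $\pa_a$.

\begin{prop}\label{free}
Modulo each $\hbar^r$, the substitution $\ell^+_{ijk}=x_{ijk}e^{\hbar\pa_j}$
identifies $\cE_d[\pa]$ with the amalgamated free product
$\bar A_d*_\kk\kk[\pa]$.
\end{prop}

\begin{proof}
The substitution turns (\ref{RLL}) into (\ref{dyn}), multiplied on the right by an
invertible shift operator. So both algebras are generated by $\kk[\pa]$ and the
$x_{ijk}$, subject to (\ref{dyn}), to $\Det=1$, and to the commutation rules of the
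$x_{ijk}$ with $\kk$. Indeed $\pa^\alpha x=(\on{ad}\pa)^\alpha x$, and the remaining
relations of $\cE_d$ follow by applying $\on{ad}\pa$.
\end{proof}

\subsection{The flatness conjecture}
Let $\mathcal J_d$ be the associative $\cC$-algebra generated by the
$\pa^\alpha x_{ijk}$, subject to all derivatives of the relations
$[x_{ijk},x_{i'j'k'}]=0$ and $\det L=1$. Its abelianization is the algebra of
differential polynomial functions on the sections $\la\mapsto L(\cdot,\la)$ of
$G_d$. In the limit over $d$, this abelianization is the algebraic form of the
function algebra in the conjecture.

\begin{thm}\label{flatE}
$\cE_d$ is a flat deformation of $\mathcal J_d\rtimes\CC[h]$. The algebra
$\mathcal J_d$ is not commutative for any $d\ge1$.
\end{thm}

\begin{proof}
We use a theorem of Cohn \cite{Co}: if $k$ is a subring of $R_1$ and $R_2$, and the
$R_i/k$ are flat left $k$-modules, then $R_1*_kR_2$ is a flat left $k$-module. By
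Thm.~\ref{flatA} it applies to Prop.~\ref{free}. So $\cE_d[\pa]/\hbar^r$ is flat
over $\CC[\hbar]/\hbar^r$, and so is its direct summand $\cE_d/\hbar^r$. Setting
$\hbar=0$ in the relations gives $\mathcal J_d\rtimes\CC[h]$.

Let $g(\la)=\left(\begin{smallmatrix}2&e^{2i\pi\la_{12}}\\0&1\end{smallmatrix}\right)$.
The formula $L=\on{diag}(g,g^{-1},1,\dots,1)$ defines a morphism of differential
algebras $\mathcal J_d\to\on{Mat}_2(\cC)$, and $[g,\pa_1g]\ne0$.
\end{proof}

One might hope to restore the conjecture by adding relations between different
values of $\la$. A deformation compatible with the coproduct would then give a
multiplicative Poisson bracket on $\mathcal G$. Let $N=2$, write $\la$ for
$\la_{12}$, and let $a,b,c,d$ be the entries of $L$. At first order in $\hbar$,
(\ref{R4}) with $(i,j,k,l)=(2,1,1,2)$ would force, at diagonal elements of
$\mathcal G$,
\begin{equation}\label{bc}
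\{c(z,\la),b(w,\la)\}=\sigma(z-w,-\la)\big(a(w,\la)d(z,\la)-a(z,\la)d(w,\la)\big).
\end{equation}

\begin{prop}\label{nogo}
No multiplicative bracket on $\mathcal G$, for which $\{c(z,\la),b(w,\la')\}$ is
continuous in $z,w,\la,\la'$, satisfies (\ref{bc}).
\end{prop}

\begin{proof}
Let $\Theta(g)$ be the value of $\{c(z,\la),b(w,\la')\}$ at $g$, and let a prime
mean evaluation at $(w,\la')$. For diagonal elements $g_m=\on{diag}(a_m,d_m)$,
multiplicativity gives $\Theta(g_1g_2)=\Theta(g_1)a_2d_2'+d_1a_1'\Theta(g_2)$. Since
$g_1g_2=g_2g_1$,
$$
(a_1d_1'-d_1a_1')\,\Theta(g_2)=(a_2d_2'-d_2a_2')\,\Theta(g_1).
$$
Take $a_1=d_1^{-1}=e^{2i\pi\la}$ and $a_2=d_2^{-1}=e^{\zeta_1(z)}$. The right side
vanishes at $z=w$. So $\Theta(g_2)$ vanishes at $z=w$ for generic $\la'$, and by
continuity for $\la'=\la$. But (\ref{bc}) gives there the value
$-2\pa_z\zeta_1(z)$, which is not identically zero.
\end{proof}

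\section{The kernel of $\Psi$}

The morphism of \cite{EF} sends $L$ to $1$ modulo $\hbar$, so it can only be onto
after the generators are rescaled. Put
$x^\pm_{ijk}=\delta_{ij}\delta_{k0}+\hbar y^\pm_{ijk}$ and
$\deg\pa^\alpha y^\pm_{ijk}=\deg l^\pm_{ijk}-|\alpha|$.

The \emph{double elliptic quantum group} $\bE$ is the differential algebra generated
by $\kk$ and the $y^\pm_{ijk}$ as in the preceding section, and completed as in
section \ref{s:compl}. Its relations are those of $\bar B$ for
$\ell^\pm_{ijk}=x^\pm_{ijk}e^{\hbar\pa_j}$, with the shift operators on the right
removed, and all their derivatives. Using $L^+$ alone we get the rescaled form
$\bE^+$ of $E_{\tau,\eta}(\SL_N)$.

By construction there is a morphism $\iota:\bar B\to\bE[\pa]$. Set
$$
\pi_a=\iota(P_a)-\pa_a.
$$
This element commutes with $\cC$, so it lies in $\bE$; the same formula defines it
in $\bE^+$. Explicitly, let $k_a(z,\la)$ be the $a$th diagonal Gauss entry of
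$L^+(z,\la)$. Then $\pi_a$ is the coefficient of $1$ in the expansion of
$$
\hbar^{-1}\log\big(k_a(z,\la)e^{\hbar\pa_a}\big)-\pa_a
$$
in $1,\zeta_0,\zeta_1,\dots$. We have $\sum_a\pi_a=0$ and
$\pi_a\equiv y^+_{aa0}$ modulo $\hbar$.

\begin{thm}\label{kernel}
For every $N\ge2$, the formula
$\Psi(L^\pm_{ij}(z,\la))=\Phi^{-1}(L^\pm_{ij}(z))\,e^{-\hbar\pa_j}$ defines
surjective morphisms of differential algebras
$$
\Psi:\bE\to U\otimes\cC,\qquad\Psi:\bE^+\to U^+\otimes\cC.
$$
In both cases the kernel is the closed ideal generated by $\pi_1,\dots,\pi_{N-1}$
and their derivatives. For $N=2$, the second map is given by the formulas of
\cite{EF}, Thm.~9.1.
\end{thm}

\begin{proof}
Identify $\bar B$ with $U\otimes\Diff=(U\otimes\cC)[\pa]$ by Thm.~\ref{iso}. The
elements $\ell^\pm_{ijk}e^{-\hbar\pa_j}$ commute with $\cC$, so they lie in
$U\otimes\cC$. They satisfy the relations of $\bE$, so $\Psi$ is well defined. Extend
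it to $\bE[\pa]\to\bar B$ by $\pa_a\mapsto\pa_a$. Then $\Psi\iota=\on{id}$, and hence
$\Psi(\pi_a)=0$.

Let $J$ be the ideal of the statement. We obtain morphisms
$$
\bar B\xrightarrow{\ \iota\ }(\bE/J)[\pa]\xrightarrow{\ \Psi\ }\bar B.
$$
The composite $\iota\Psi$ fixes $\kk$ and the rescaled generators
$\iota(l^\pm_{ijk})$. It also fixes $\pa_a$, because $\iota(P_a)=\pa_a$ modulo $J$.
These elements generate $(\bE/J)[\pa]$ topologically, so the two morphisms are
mutually inverse. Since $\Psi$ acts coefficientwise on series in the $\pa_a$, the map
$\bE/J\to U\otimes\cC$ is bijective. The same argument applies to $\bE^+$.

Let $N=2$. By (\ref{P}), the diagonal Gauss entries of $\Psi(L^+)$ do not depend on
$\la$. Since $\Det=1$, they have the form $k^+(z-\hbar)$ and $k^+(z)^{-1}$, with
$k^+(z)k^+(z-\hbar)=\psi_1^+(z)$. The two other Gauss entries have the polar parts of
$\theta(\hbar)f_1(z)$ and of $\hbar e_1(z)$. Their types are
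$\la_{12}+\hbar(h_1-h_2)-\hbar$, with $h$ written on the right, and $-\la_{12}$.
These properties determine the entries, and they are the properties of the factors in
the formulas of \cite{EF}.
\end{proof}

\end{document}
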